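\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bussproofs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\KA{\mathsf{KA}}
\newcommand\KL{\mathsf{KL}}
\newcommand\AAlg{\mathsf{AA}}
\newcommand\AL{\mathsf{AL}}
\newcommand\under{\backslash}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\Wf{\mathbf{W}^{\mathrm f}}
\newcommand\DD{\mathcal{D}}
\newcommand\PP{\mathcal{P}}
\newcommand\QQ{\mathcal{Q}}
\newcommand\dn{{\downarrow}}
\newcommand\aand{\;\mathbin{\&}\;}

\title{Meets and Residuals Are Not Conservative in Action Logic}
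\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the equational theory of action lattices is conservative neither over that of action algebras, which lack meets, nor over that of Kleene lattices, which lack residuals. In each case we give an explicit separating equation. We also construct a Kleene algebra that embeds into no Kleene lattice, and one that embeds into no action algebra. This determines all conservativity relations among the four classes, for equations and for quasiequations. Both separating equations have cyclic proofs within their own languages, so in both languages cyclic proofs are stronger than induction. The countermodels are the finitely generated parts of the dual algebras of two residuated frames.
\end{abstract}

\section{Introduction}

Kozen's axioms for Kleene algebra describe iteration by induction rules, and they prove exactly the valid equations between regular expressions \cite{Koz1994a}. Three enrichments of this theory have become standard. Pratt \cite{P1990} added residuals and obtained \emph{action algebras}, whose equational theory he called action logic. Kozen \cite{Koz1994b} showed that an action algebra need not have meets, and added them to obtain \emph{action lattices}. Adding only meets gives \emph{Kleene lattices}. The name action logic is now also used for the theory of action lattices. This raises a basic question: do action lattices satisfy any equation without meets that Pratt's axioms do not prove, or any equation without residuals that the axioms of Kleene lattices do not prove?

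For $*$-continuous algebras, such questions are answered by cut-free calculi \cite{Pal2007,DP2018,FSS2025}, in which a proof mentions only the connectives of its conclusion. The inductive theory of action lattices is strictly weaker than the $*$-continuous one \cite{Bus2007,Kuz2018}, so these calculi do not apply to it. Kuznetsov \cite[Section~1.2]{Kuz2021} records that conservativity over its fragments is consequently unresolved. The closest result known to us is his observation that a rule for iteration which is derivable with joins ceases to be derivable when both lattice operations are removed \cite{Kuz2020}. Here we show that action lattices are conservative over neither action algebras nor Kleene lattices, and that for quasiequations conservativity fails even over Kleene algebras; see Theorem~\ref{thm:main}. It follows that the theorem of Das and Pous \cite{DP2018} equating cyclic proofs with induction for action lattices becomes false when either meets or residuals are dropped; see Corollary~\ref{cor:cyclic}.

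Fussner, Santschi, and Sierra Miranda \cite{FSS2025} treat the Kleene star by combining non-wellfounded proofs with the residuated frames of Galatos and Jipsen \cite{GJ2013}. We use the same two tools to separate theories. After fixing terminology in Section~\ref{sec:preliminaries}, we isolate in Section~\ref{sec:equations} a principle that has a proof with a single cycle, and encode it in two equations. In Section~\ref{sec:models} we refute these equations using frames. The dual algebra of a frame is complete, hence $*$-continuous, and cannot itself be a countermodel. We therefore keep only its finitely generated elements, and design the frames so that those elements which would violate induction are not finitely generated.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Four classes of algebras}

A \emph{Kleene algebra} is an idempotent semiring $(A,\vee,\cdot,0,1)$ with an operation ${}^*$ satisfying
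\[
1\vee xx^*\le x^*,\qquad 1\vee x^*x\le x^*,\qquad
xy\le y\implies x^*y\le y,\qquad yx\le y\implies yx^*\le y .
\]
We freely use monotonicity of the operations and the standard identities $x^*=1\vee xx^*$, $xx^*=x^*x$, and $x(xx)^*=(xx)^*x$.

A \emph{Kleene lattice} is a Kleene algebra with a binary meet $\wedge$ for its order; the lattice need not be distributive. An \emph{action algebra} is a Kleene algebra with operations $\under$ and $/$ such that
\[
xy\le z\iff y\le x\under z\iff x\le z/y .
\]
An \emph{action lattice} has both meets and residuals. We denote the four classes by $\KA$, $\KL$, $\AAlg$, and $\AL$, and we regard inequalities as equations.

Let $\mathsf K$ and $\mathsf L$ be two of these classes, with the language of $\mathsf K$ properly contained in that of $\mathsf L$. We call $\mathsf L$ \emph{conservative} over $\mathsf K$ if every equation in the language of $\mathsf K$ that holds in $\mathsf L$ also holds in $\mathsf K$. It is \emph{strongly conservative} if the same is true of quasiequations.

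\subsection{Regular proofs}

The non-wellfounded calculus of \cite{DP2018} extends the sequent calculus for residuated lattices with a least element by the rules
\[
\frac{}{\Rightarrow a^*}\qquad
\frac{\Gamma\Rightarrow a\quad \Delta\Rightarrow a^*}{\Gamma,\Delta\Rightarrow a^*}\qquad
\frac{\Gamma,\Delta\Rightarrow c\quad \Gamma,a,a^*,\Delta\Rightarrow c}{\Gamma,a^*,\Delta\Rightarrow c}\ {*}\mathrm L .
\]
We always allow Cut. A proof may be infinite, provided that along every infinite branch one can eventually follow an occurrence of a starred formula in the antecedent that is principal for $*\mathrm L$ infinitely often. A proof is \emph{regular}, or \emph{cyclic}, if it has finitely many distinct subtrees. Das and Pous show that $a_1,\dots,a_n\Rightarrow c$ has a regular proof if and only if $a_1\cdots a_n\le c$ holds in $\AL$. A \emph{$\mathsf K$-proof} is a proof all of whose formulas are in the language of $\mathsf K$.

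\section{Two equations and their proofs}\label{sec:equations}

\subsection{Double induction}

We consider three quasiequations in the language of Kleene algebras:
\begin{align}
t\le p\aand t\le q\aand apb\le p\aand aqb\le q&\implies a^*tb^*\le a^*p\vee qb^*,\tag{M}\label{M}\\
s\le r\aand s\le sb\aand arb\le r&\implies a^*s\le r,\tag{R}\label{R}\\
a^*t\le r\aand tb^*\le r\aand arb\le r&\implies a^*tb^*\le r.\tag{D}\label{D}
\end{align}
The last is a principle of double induction. It expresses that a property of pairs of natural numbers is universal if it holds on both axes and passes from $(m,n)$ to $(m+1,n+1)$.

\begin{lemma}\label{lem:quasi}
Every Kleene lattice satisfies \eqref{M}, and every action algebra satisfies \eqref{R}. Every action algebra satisfying \eqref{M} satisfies \eqref{D}. In particular, \eqref{D} holds in $\AL$.
\end{lemma}

\begin{proof}
For \eqref{M}, put $m=p\wedge q$ and $k=a^*m\vee mb^*$. Then $amb\le m$, so
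\[
ak=aa^*m\vee am\vee ambb^*\le k .
\]
Since $tb^*\le k$, we obtain $a^*tb^*\le a^*k\le k\le a^*p\vee qb^*$.

For \eqref{R}, put $k=r/s$. Then $1\le k$ and $aks\le aksb\le arb\le r$. Hence $ak\le k$, and so $a^*\le k$.

For \eqref{D}, put $p=a^*\under r$ and $q=r/b^*$, so that $t\le p$ and $t\le q$. From $a^*apb=aa^*pb\le arb\le r$ we get $apb\le p$, and symmetrically $aqb\le q$. Now \eqref{M} gives $a^*tb^*\le a^*p\vee qb^*\le r$.
\end{proof}

\subsection{From quasiequations to equations}

We substitute terms into \eqref{D} so that its premises become valid. The first substitution uses a residual, and the second uses meets.

\begin{definition}
For variables $r,b,t$, put $\hat r=r\vee(r/(rb))^*t\vee tb^*$. Our first equation is
\begin{equation}
(r/(\hat rb))^*\,t\,b^*\le\hat r .\tag{E1}\label{E1}
\end{equation}
For variables $u,v,x,y,f,g,t$, put
\begin{gather*}
a=u\wedge(x\vee f),\qquad b=v\wedge(y\vee g),\qquad U=a^*tb^*,\\
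B=a^*t\vee tb^*\vee fU\vee xUg,\qquad V=(xx)^*(B\vee xBy)(yy)^* .
\end{gather*}
Our second equation is
\begin{equation}
U\le V.\tag{E2}\label{E2}
\end{equation}
\end{definition}

The meets in \eqref{E2} serve only to enforce $a\le x\vee f$ and $b\le y\vee g$. Hypotheses of this shape are studied for Kleene algebras in \cite{DKPP2019}.

\begin{proposition}\label{prop:valid}
The equations \eqref{E1} and \eqref{E2} hold in $\AL$.
\end{proposition}

\begin{proof}
For \eqref{E1}, let $a=r/(\hat rb)$. Since $r\le\hat r$, we have $a\le r/(rb)$. Therefore
\[
a^*t\le\hat r,\qquad tb^*\le\hat r,\qquad a\hat rb\le r\le\hat r
\]
hold in $\AAlg$, and \eqref{D} yields \eqref{E1}.

For \eqref{E2}, let $w=U\wedge V$. The following calculations are valid in $\KL$. We have $a^*t\le w$, $tb^*\le w$, and $awb\le aUb\le U$. Also
\[
xVy=(xx)^*(xBy\vee xxByy)(yy)^*\le V,
\]
and so
\[
awb\le fwb\vee xwg\vee xwy\le fU\vee xUg\vee xVy\le V .
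\]
Thus $awb\le w$, and \eqref{D} yields $U\le w\le V$.
\end{proof}

Lemma~\ref{lem:quasi} derives \eqref{D} using both a meet and residuals. A cyclic proof needs neither.

\begin{proposition}\label{prop:regular}
Let $\mathsf K\in\{\AAlg,\KL\}$. Every sequent valid in $\mathsf K$ has a regular $\mathsf K$-proof. Moreover, \eqref{E1} has a regular $\AAlg$-proof and \eqref{E2} has a regular $\KL$-proof.
\end{proposition}

\begin{proof}
The first claim is the easy direction of the theorem of \cite{DP2018}; we recall why it introduces no new connectives. It suffices to simulate the axioms of $\mathsf K$, and only the induction rules need comment. Suppose that $a,c\Rightarrow c$ has a regular proof. Apply $*\mathrm L$ to $a^*,c\Rightarrow c$. The left premise is an identity. The right premise follows by Cut from $a^*,c\Rightarrow c$ and $a,c\Rightarrow c$, which closes a cycle. The other induction rule is treated likewise, by cutting $c,a\Rightarrow c$ against $c,a^*\Rightarrow c$.

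Now let $a,b,t,r$ be terms for which the premises of \eqref{D} are valid in $\mathsf K$, and consider the derivation
{\footnotesize
\begin{prooftree}
\def\defaultHypSeparation{\hskip 0.08in}
\AxiomC{$t,b^*\Rightarrow r$}
\AxiomC{$b^*\Rightarrow 1\vee b^*b$}
\AxiomC{$a,a^*,t\Rightarrow r$}
\AxiomC{$(\dagger)\ a^*,t,b^*\Rightarrow r$}
\AxiomC{$a,r,b\Rightarrow r$}
\RightLabel{Cut}
\BinaryInfC{$a,a^*,t,b^*,b\Rightarrow r$}
\doubleLine
\BinaryInfC{$a,a^*,t,1\vee b^*b\Rightarrow r$}
\RightLabel{Cut}
\BinaryInfC{$a,a^*,t,b^*\Rightarrow r$}
\RightLabel{$*$L}
\BinaryInfC{$(\dagger)\ a^*,t,b^*\Rightarrow r$}
\end{prooftree}}
\noindent The double line abbreviates the left rules for $\vee$, $1$, and $\cdot$. The leaves other than $(\dagger)$ are valid in $\mathsf K$, so they have regular $\mathsf K$-proofs. The displayed $a^*$ can be followed around the cycle through $(\dagger)$, and it is principal on every round. Thus the conclusion of \eqref{D} has a regular $\mathsf K$-proof. It remains to apply this to the two substitutions in the proof of Proposition~\ref{prop:valid}, followed in the second case by a cut with $w\Rightarrow V$.
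\end{proof}

\section{Failure of conservativity}\label{sec:models}

In this section we construct an action algebra refuting \eqref{E1} and a Kleene lattice refuting \eqref{E2}. We first set up the part of the construction that they share.

\subsection{Residuated frames}

Let $W$ be a monoid. For $X,G\subseteq W$, put
\[
X/G=\{w\mid wG\subseteq X\},\qquad G\under X=\{w\mid Gw\subseteq X\}.
\]
Call a family $\DD$ of subsets of $W$ \emph{nuclear} if $X/\{u\}$ and $\{u\}\under X$ belong to $\DD$ whenever $X\in\DD$ and $u\in W$. Then $\mathbf W=(W,\DD,\in)$ is a residuated frame. Write $\gen G$ for the intersection of all members of $\DD$ containing $G$, and call the sets $\gen G$ \emph{closed}.

\begin{lemma}[\cite{GJ2013}]\label{lem:GJ}
If $\DD$ is nuclear, then $\gen G\gen H\subseteq\gen{GH}$ for all $G,H\subseteq W$. The closed sets form a complete residuated lattice $\mathbf W^+$, with meet $X\cap Y$, join $\gen{X\cup Y}$, product $\gen{XY}$, unit $\gen 1$, and the residuals defined above.
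\end{lemma}

In \cite{FSS2025}, the star of $X$ is the least closed submonoid containing $X$. We instead work in the set $\Wf$ of \emph{finitely generated} closed sets, that is, sets $\gen G$ with $G$ finite. The star in $\Wf$ may be strictly larger than the star in $\mathbf W^+$.

\begin{lemma}\label{lem:fin}
The set $\Wf$ is a subsemiring of $\mathbf W^+$. Moreover:
\begin{enumerate}
\item Suppose that each $X\in\Wf$ is assigned a submonoid $X^*\in\Wf$ containing $X$. Suppose also that $X\subseteq M$ implies $X^*\subseteq M$ whenever $M$ is $Y/Y$ or $Y\under Y$ for some $Y\in\Wf$. Then $\Wf$ is a Kleene algebra.
\item Suppose that $X/G$ and $G\under X$ belong to $\Wf$ for all $X\in\Wf$ and finite $G$. Suppose also that, among the submonoids in $\Wf$ containing a given $X\in\Wf$, there is always a least one $X^*$. Then $\Wf$ is an action algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
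The join and product of $\gen G$ and $\gen H$ are $\gen{G\cup H}$ and $\gen{GH}$, and the constants are $\gen\varnothing$ and $\gen1$. In (1), the two unfolding axioms hold because $X^*$ is a closed submonoid containing $X$. The condition on $M$ restates the induction rules.

In (2), we have $X/\gen G=X/G$ and $\gen G\under X=G\under X$ by Lemma~\ref{lem:GJ}, so $\Wf$ is closed under residuals. As in \cite{P1990}, the induction rules then follow: $Y/Y$ and $Y\under Y$ are submonoids in $\Wf$, so (1) applies.
\end{proof}

Our monoids have a left part $P$, a middle part $Q$, and a right part $\overline P$, in which $a$, $t$, and $b$ will respectively be interpreted.

\begin{definition}\label{def:glue}
Let $P\cup\{\top\}$ be a monoid with identity $\iota\in P$, acting from the left on a set $Q\cup\{\top\}$. Assume that $\top$ is absorbing for the product and the action. Let $m\mapsto\overline m$ be an involution of $Q$, let $\overline P=\{\overline u\mid u\in P\}$ be a copy of $P$, and set $\overline\top=\top$. For $u,v\in P$ and $m\in Q$, define
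\[
\overline u\cdot\overline v=\overline{vu},\qquad m\cdot\overline u=\overline{u\cdot\overline m}.
\]
Assume that $(um)\overline v=u(m\overline v)$ always holds. We let $W(P,Q)$ be the disjoint union
\[
\{1\}\cup P\cup Q\cup\overline P\cup\{\top\},
\]
where $1$ is a new identity and all products not yet specified are $\top$.
\end{definition}

This is a monoid. Indeed, a product of three factors other than $1$ is $\top$ under both bracketings unless it has type $PPP$, $PPQ$, $PQ\overline P$, $Q\overline P\,\overline P$, or $\overline P\,\overline P\,\overline P$, and these types are covered by the assumptions. The bar extends to an anti-automorphism of $W=W(P,Q)$, which we call the \emph{mirror}.

For $X\subseteq P$, let $X^1=X\cup\{1\}$ if $\iota\in X$, and let $X^1=X$ otherwise. Let $\PP$ and $\QQ$ be families of subsets of $P$ and of $Q$, both containing $\varnothing$, with $\QQ$ closed under the mirror. Put
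\[
\DD(\PP,\QQ)=\{W,\{1\}\}\cup\{X^1,\overline{X^1}\mid X\in\PP\}\cup\QQ .
\]

\begin{lemma}\label{lem:glue}
For $X\in\PP$, $Y\in\QQ$, $G\subseteq P$, and $K\subseteq Q$, consider the sets
\begin{align*}
&\text{\rm(a)}\ \{w\in P\mid wG\subseteq X\},&&\text{\rm(b)}\ \{w\in P\mid Gw\subseteq X\},\\
&\text{\rm(c)}\ \{w\in Q\mid Gw\subseteq Y\},&&\text{\rm(d)}\ \{w\in P\mid wK\subseteq Y\}.
\end{align*}
If these belong to $\PP\cup\QQ$ whenever $G$ and $K$ are singletons, then $\DD(\PP,\QQ)$ is nuclear. If they do so whenever $G$ and $K$ are finite and non-empty, then $\DD(\PP,\QQ)$ is closed under residuation by finite subsets of $W$.
\end{lemma}

\begin{proof}
By mirror symmetry it suffices to consider $Z/G$ with $Z\in\DD(\PP,\QQ)$. We may assume that $Z\ne W$, $G\not\subseteq\{1\}$, and $Z/G\ne\varnothing$. Since $\top\notin Z$, one of the following holds:
\begin{itemize}
\item $Z$, $G$, and $Z/G$ are contained in $P\cup\{1\}$;
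\item all three are contained in $\overline P\cup\{1\}$;
\item $Z$ and $Z/G$ are contained in $Q$, and $G\subseteq\overline P\cup\{1\}$;
\item $Z$ and $G$ are contained in $Q$, and $Z/G\subseteq P\cup\{1\}$.
\end{itemize}
If $1\in G$, we may replace it by $\iota$ in the first case, and by $\overline\iota$ in the next two, without changing $Z/G$. Then $Z/G$ is $A^1$, $\overline{A^1}$, $\overline A$, or $A^1$, where $A$ has the form (a), (b), (c), or (d), respectively.
\end{proof}

\subsection{An action algebra}

Let $S$ be the chain
\[
0<1<2<\cdots<\infty_2<\infty_1<\infty_0 .
\]
We write $\infty$ for $\infty_0$. The elements $\infty_k$ are \emph{infinite}, and those with $k\ge1$ are \emph{singular}. For $m,n\in\NN$, put
\[
m\odot n=m+n,\qquad m\odot\infty_k=\infty_k,\qquad
\infty_k\odot n=\infty_{\max(k-n,0)},\qquad\infty_k\odot\infty_l=\infty .
\]
This operation is monotone and has identity $0$. It is associative: a product with two infinite factors is $\infty$, and in a product with exactly one, that factor is shifted by the sum of the factors to its right. The idea of defeating $*$-continuity by placing further elements above all finite powers comes from examples of Kozen \cite{Koz1990} and Kuznetsov \cite{Kuz2018}.

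For $s,\sigma\in S$, the set $\{z\in S\mid s\odot z\le\sigma\}$ is empty or has a greatest element $s\under\sigma$. Explicitly,
\[
m\under n=n-m\ \ (m\le n),\qquad m\under\infty_k=\infty_k,\qquad
\infty_l\under\infty=\infty,\qquad\infty_l\under\infty_k=l-k\ \ (1\le k\le l),
\]
and the set is empty in all other cases. In particular,
\begin{equation}\label{eq:singular}
s\under\sigma\text{ is singular only if $s$ is finite and $\sigma$ is singular.}
\end{equation}

\begin{definition}
Let $P$ consist of the triples $u=(i_u,s_u,e_u)$ with $i_u\in\NN$ that are of one of three \emph{kinds}:
\begin{enumerate}
\item \emph{short}: $s_u\in\NN$ and $e_u=-\infty$;
\item a \emph{ray}: $s_u=\infty$ and $e_u=-\infty$;
\item \emph{marked}: $s_u\in S$ is infinite and $e_u\in\ZZ$.
\end{enumerate}
Put $u\le v$ if $i_u\ge i_v$, $s_u\le s_v$, and $e_u\le e_v$. Define
\[
uv=\begin{cases}
(i_u+i_v,\ s_u\odot s_v,\ e_u)&\text{if $v$ is unmarked},\\
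(i_u+i_v,\ s_u\odot s_v,\ s_u+e_v)&\text{if $v$ is marked and $u$ is short},\\
\top&\text{otherwise}.
\end{cases}
\]
\end{definition}

Under either bracketing, a product of three factors differs from $\top$ exactly when every factor to the left of a marked one is short, and then the two values agree. So $P\cup\{\top\}$ is a monoid, with identity $\iota=(0,0,-\infty)$. The poset $P$ has coordinatewise binary joins. Placing $\top$ above $P$, we have $(u\vee u')v=uv\vee u'v$, because $u\vee u'$ is short exactly when $u$ and $u'$ are.

Put $\alpha=(1,1,-\infty)$ and $\omega=(0,\infty,-\infty)$. These will represent $a$ and $a^*$. Marked triples provide additional upper bounds for the powers of $\alpha$. Multiplication by $\alpha$ raises their third coordinate from the left, and raises a singular second coordinate from the right. This keeps them from serving as invariants in the induction rules.

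Let $Q=P\times P$, with $\overline{(u,v)}=(v,u)$ and $w(u,v)=(wu,v)$, read as $\top$ if $wu=\top$. Then $(u,v)\overline w=(u,wv)$, so Definition~\ref{def:glue} applies.

\begin{definition}
Let $I,J\in\NN$ and $E,F\in\ZZ\cup\{-\infty\}$, and let $Z\subseteq S\times S$ be finite and non-empty. Assume that no first coordinate in $Z$ is singular if $E=-\infty$, and that no second coordinate is singular if $F=-\infty$. The \emph{box} $[I,J,E,F,Z]$ is the set of $(u,v)\in Q$ such that
\[
i_u\ge I,\qquad i_v\ge J,\qquad e_u\le E+i_v,\qquad e_v\le F+i_u,\qquad (s_u,s_v)\in\dn Z .
\]
Let $\PP$ consist of $\varnothing$ and the principal downsets of $P$, and let $\QQ$ consist of $\varnothing$ and the boxes. Put $\DD_1=\DD(\PP,\QQ)$ and $\mathbf W_1=(W(P,Q),\DD_1,\in)$.
\end{definition}

\begin{lemma}\label{lem:section}
Let $Y=[I,J,E,F,Z]$ and $v\in P$. The section $\{u\mid(u,v)\in Y\}$ is empty or a principal downset $\dn c_v$. If $E=-\infty$, then $c_v$ is not marked. If $E\in\ZZ$, then $c_v$ is not a ray.
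\end{lemma}

\begin{proof}
A non-empty section is defined by conditions $i_u\ge I'$, $s_u\le\sigma$, and $e_u\le E+i_v$, where $I'\in\NN$ and $\sigma$ is a first coordinate in $Z$. Take $c_v=(I',\sigma,-\infty)$ if $\sigma$ is finite, and $c_v=(I',\sigma,E+i_v)$ otherwise. This triple belongs to $P$ by the assumption on $Z$.
\end{proof}

The next lemma is the main step. The poset $P$ lacks some meets, but the elements whose meet is needed for a residual never include both a ray and a marked triple.

\begin{lemma}\label{lem:res}
The family $\DD_1$ is closed under residuation by finite sets.
\end{lemma}

\begin{proof}
We check the four sets of Lemma~\ref{lem:glue}, assuming in each case that the set is non-empty. Write $m\ominus n$ for $\max(m-n,0)$.

Cases (a) and (d). We first show that a non-empty set $\{w\mid wu\le c\}$, with $u,c\in P$, has the form $\dn d$, where $d$ is short or of the same kind as $c$. If $u$ is marked, then $w$ must be short and $c$ marked, and
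\[
d=(i_c\ominus i_u,\ e_c-e_u,\ -\infty).
\]
If $u$ is unmarked, then $d=(i_c\ominus i_u,\ z,\ e_c)$, where $z$ is the greatest solution of $z\odot s_u\le s_c$. Here $z=s_c-s_u$ if $s_c$ is finite, and $z=\infty$ if $s_c=\infty$. If $s_c=\infty_k$ is singular, then $s_u$ must be finite, and $z=\infty_{k+s_u}$. In all three cases $d$ has the same kind as $c$.

The set (a), with $X=\dn c$, is the intersection of the sets $\{w\mid wu\le c\}$ for $u\in G$. The set (d) is the intersection of the sets $\{w\mid wu\le c_v\}$ for $(u,v)\in K$. By the previous paragraph and Lemma~\ref{lem:section}, each is a finite intersection $\dn d_1\cap\dots\cap\dn d_n$ in which the $d_j$ do not include both a ray and a marked triple. So either some $d_j$ is short, or all are rays, or all are marked. In each case their coordinatewise meet lies in $P$ and generates the intersection.

For the other two cases, note that $X$ and the non-empty sections of $Y$ are principal downsets. Since $(h\vee h')u=hu\vee h'u$, we may replace $G$ by its join $h$.

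Case (b). Let $X=\dn c$. If $h$ is short, the set in question is the downset of
\[
(i_c\ominus i_h,\ s_h\under s_c,\ e_c-s_h),
\]
a triple of the same kind as $c$. If $h$ is not short, then $w$ must be unmarked, and the set is the downset of $(i_c\ominus i_h,\ s_h\under s_c,\ -\infty)$. This triple lies in $P$ by \eqref{eq:singular}.

Case (c). Let $Y=[I,J,E,F,Z]$, and put
\[
Z'=\{(s_h\under\sigma,\tau)\mid(\sigma,\tau)\in Z\text{ and $s_h\under\sigma$ is defined}\}.
\]
If $h$ is short, then $\{(u,v)\mid(hu,v)\in Y\}$ equals
\[
[I\ominus i_h,\ J,\ E-s_h,\ F+i_h,\ Z'].
\]
If $h$ is not short, then $u$ must be unmarked. The conditions $i_v\ge J$ and $e_h\le E+i_v$ amount to one bound $i_v\ge J'$, and the set equals
\[
[I\ominus i_h,\ J',\ -\infty,\ F+i_h,\ Z'].
\]
In both cases the requirement on singular coordinates holds by \eqref{eq:singular}.
\end{proof}

\begin{proposition}\label{prop:AA}
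We have $\Wf_1=\DD_1$, and $\Wf_1$ is an action algebra.
\end{proposition}

\begin{proof}
We first show that every finite $G\subseteq W$ has a least superset in $\DD_1$. This is clear if $G\subseteq\{1\}$. If $G\subseteq P\cup\{1\}$ meets $P$, replace $1$ by $\iota$ and take $(\dn\bigvee G)^1$; the mirror case is the same. If $\varnothing\ne G\subseteq Q$, take the box
\[
\bigl[\,\min i_u,\ \min i_v,\ \max(e_u-i_v),\ \max(e_v-i_u),\ \{(s_u,s_v)\mid (u,v)\in G\}\,\bigr],
\]
with the extrema taken over $(u,v)\in G$. In all other cases the only superset is $W$.

Conversely, every member of $\DD_1$ is finitely generated. Only a box $Y=[I,J,E,F,Z]$ requires an argument. For each $(\sigma,\tau)\in Z$, form the pair
\[
\bigl((I,\sigma,E+J),\ (J,\tau,F+I)\bigr),
\]
changing the third coordinate of a triple to $-\infty$ if its second is finite. These pairs belong to $Y$. The box they generate has the same parameters as $Y$, except that $E$ becomes $-\infty$ if all $\sigma$ are finite, and likewise for $F$. In those cases the parameter has no effect on the box. So the pairs generate $Y$.

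Finally, $(\dn c)^1$ is a submonoid exactly when $\iota\le c$ and $cc\le c$, that is, when $c\in\{\iota,\omega\}$. Hence the submonoids in $\DD_1$ are
\[
\{1\},\quad\gen\iota,\quad\gen\omega,\quad\gen{\overline\iota},\quad\gen{\overline\omega},\quad W .
\]
This finite family is closed under intersection. Now apply Lemmas~\ref{lem:res} and~\ref{lem:fin}(2).
\end{proof}

\begin{theorem}\label{thm:AA}
The action algebra $\Wf_1$ refutes \eqref{E1}, \eqref{D}, and \eqref{M}.
\end{theorem}

\begin{proof}
Put $a=\gen\alpha$, $b=\gen{\overline\alpha}$, $t=\gen{(\iota,\iota)}$, and
\begin{align*}
r&=[0,0,0,0,\{(\infty,\infty_1),(\infty_1,\infty)\}]\\
&=\{(u,v)\mid e_u\le i_v,\ e_v\le i_u,\ (s_u,s_v)\ne(\infty,\infty)\}.
\end{align*}
Then $a^*=\gen\omega$ and $b^*=\gen{\overline\omega}$. Hence
\[
a^*t=\gen{(\omega,\iota)}\subseteq r,\qquad
tb^*=\gen{(\iota,\omega)}\subseteq r,\qquad
a^*tb^*=\gen{(\omega,\omega)}\not\subseteq r .
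\]
Passing from $u$ to $\alpha u$ adds $1$ to both $i_u$ and $e_u$, and $s_{\alpha u}=\infty$ exactly when $s_u=\infty$. Thus $(u,v)\in r$ implies $(\alpha u,\alpha v)\in r$, which gives $arb\le r$. So \eqref{D} fails, and by Lemma~\ref{lem:quasi} so does \eqref{M}.

We claim that $r/(rb)=a$. We have just shown that $a\subseteq r/(rb)$. For the converse, let $z=(0,\infty_1,0)$, so that $(z,z)\in r$. Any $w\in r/(rb)$ lies in $P\cup\{1\}$ and satisfies $(wz,\alpha z)\in r$. The inequality $e_{\alpha z}\le i_{wz}$ gives $w\ne1$ and $i_w\ge1$. Since $z$ is marked, $w$ is short, and $e_{wz}\le i_{\alpha z}$ gives $s_w\le1$. Hence $w\le\alpha$, proving the claim.

It follows that $\hat r$ has the value $r\vee a^*t\vee tb^*=r$. The left side of \eqref{E1} therefore has the value $a^*tb^*$, which is not contained in $r$.
\end{proof}

The missing meet can be seen directly. The sets $a^*=\gen\omega$ and $r/(tb^*)=\gen{(0,\infty_1,0)}$ have in common $1$ and all short triples. This is the star of $a$ in $\mathbf W_1^+$, and it is not finitely generated.

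\subsection{A Kleene lattice}

We now make a new choice of $P$ and $Q$, reusing the letters $\iota,\alpha,\omega$. Let $H$ be the set of intervals $[i,j]$ with $i\in\NN$ and $i\le j\le\infty$, ordered by inclusion. Joins in $H$ are convex hulls. The product $[i,j][i',j']=[i+i',j+j']$ is commutative and preserves joins. Put $\iota=[0,0]$, $\alpha=[1,1]$, and $\omega=[0,\infty]$.

Let $N$ be the lattice formed by placing three layers one above another:
\begin{enumerate}
\item at the bottom, the non-empty finitely generated downsets of $(\NN\cup\{\infty\})^2$ that omit $(\infty,\infty)$, ordered by inclusion;
\item in the middle, elements $r_{k,l}$ for $k,l\in\ZZ$, ordered coordinatewise;
\item at the top, a single element $\Omega$.
\end{enumerate}
The least element of $N$ is $o=\{(0,0)\}$. We let $H$ act on $N$ by
\[
[i,j]Z=\dn\{(j+m,n)\mid(m,n)\in Z\},\qquad [i,j]r_{k,l}=r_{k+j,\,l-i},\qquad[i,j]\Omega=\Omega .
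\]
The first value is read as $\Omega$ if it contains $(\infty,\infty)$, and the second is read as $\Omega$ if $j=\infty$. Let the bar transpose downsets, exchange the indices of $r_{k,l}$, and fix $\Omega$.

The action commutes with its mirror image. It preserves binary joins in each argument: this follows from the formulas within each layer, and from monotonicity across layers. Furthermore,
\begin{equation}\label{eq:ind}
\alpha n\le n\implies\omega n\le n\qquad\text{for all }n\in H\cup N .
\end{equation}
Indeed, the premise fails for every $r_{k,l}$. For an interval, it forces the upper endpoint to be $\infty$. For a downset, it forces every maximal pair to have first coordinate $\infty$. In these cases, and for $\Omega$, we have $\omega n=n$.

To interpret the other variables of \eqref{E2}, we add parities and three symbols $\varphi,\lambda,\rho$. Put
\begin{align*}
P&=\{\xi^\varepsilon u\mid\varepsilon\in\ZZ_2,\ u\in H\cup\{\varphi\}\},\\
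Q&=\{\xi^\varepsilon m\eta^\delta\mid\varepsilon,\delta\in\ZZ_2,\ m\in N\cup\{\lambda,\rho\}\}.
\end{align*}
We omit factors with exponent $0$, and write $\xi$ for $\xi\iota$. Elements containing $\varphi$, $\lambda$, or $\rho$ are called \emph{flags}. To multiply an element of $P$ by an element of $P\cup Q$, add the exponents of $\xi$, keep any exponent of $\eta$, and multiply the remaining parts by the table below. Here $\iota$ is the identity, $h,k\in H$, and $n\in N$.
\[
\begin{array}{c|cc|ccc}
&k&\varphi&n&\lambda&\rho\\\hline
h\ne\iota&hk&\top&hn&\top&\rho\\
\varphi&\varphi&\top&\lambda&\top&\top
\end{array}
\]
Since $hk=\iota$ only when $h=k=\iota$, this defines a monoid and an action.

Put $\overline\lambda=\rho$, $\overline\rho=\lambda$, and $\overline{\xi^\varepsilon m\eta^\delta}=\xi^\delta\overline m\eta^\varepsilon$. Right multiplication by $\eta:=\overline\xi$ then changes $\delta$. To see that the two actions commute, note that
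\[
(\varphi n)\overline h=\lambda=\varphi(n\overline h),\qquad
(\varphi n)\overline\varphi=\top=\varphi(n\overline\varphi),\qquad
(u\lambda)\overline v=\top=u(\lambda\overline v)
\]
for $u,v\in H\cup\{\varphi\}$ with $u\ne\iota$. The remaining non-trivial cases are mirror images of these or take place in $N$. So Definition~\ref{def:glue} applies.

The \emph{fibres} of $X\subseteq P$ are the two sets $X_\varepsilon=\{h\in H\mid\xi^\varepsilon h\in X\}$. The fibres of $Y\subseteq Q$ are the four sets $Y_{\varepsilon\delta}=\{n\in N\mid\xi^\varepsilon n\eta^\delta\in Y\}$. An \emph{ideal} is a possibly empty downset closed under binary joins. Let $T\subseteq Q$ have flags and fibres
\[
\lambda,\quad\xi\lambda\eta,\quad\xi\rho,\quad\rho\eta;\qquad
T_{00}=T_{11}=\dn r_{1,0},\qquad T_{10}=T_{01}=\dn r_{0,1}.
\]
Then $\overline T=\xi T=T\eta$, and in particular $\xi T\eta=T$.

\begin{definition}
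Let $\PP$ consist of the sets $X\subseteq P$ such that:
\begin{itemize}
\item[(P1)] both fibres are ideals;
\item[(P2)] if $\xi^\varepsilon\varphi$ and $\xi^{\varepsilon+1}h$ are in $X$, with $h\in H$, then $\xi^\varepsilon(\alpha h)\in X$;
\item[(P3)] $\varphi$ and $\xi\varphi$ are not both in $X$.
\end{itemize}
Let $\QQ$ consist of the sets $Y\subseteq Q$ such that both $Y$ and $\overline Y$ satisfy the following:
\begin{itemize}
\item[(Q1)] all fibres are ideals;
\item[(Q2)] if $\xi^\varepsilon\lambda\eta^\delta$ and $\xi^{\varepsilon+1}n\eta^\delta$ are in the set, with $n\in N$, then so is $\xi^\varepsilon(\alpha n)\eta^\delta$;
\item[(Q3)] for each $\delta$, the flags $\lambda\eta^\delta$ and $\xi\lambda\eta^\delta$ are not both in the set;
\item[(Q4)] if the set contains both a $\lambda$-flag and a $\rho$-flag, then it is $T$ or $\xi T$.
\end{itemize}
Put $\DD_2=\DD(\PP,\QQ)$ and $\mathbf W_2=(W(P,Q),\DD_2,\in)$.
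\end{definition}

Since $\alpha r_{0,1}=r_{1,0}$, the set $T$ satisfies (Q1)--(Q4). Hence so does $\xi T=\overline T$, and therefore $T\in\QQ$. The family $\DD_2$ is closed under arbitrary intersections; for (Q4), observe that $T$ and $\xi T$ have no flag in common. Thus $\DD_2$ is exactly the family of closed sets.

\begin{lemma}\label{lem:nuclear}
The family $\DD_2$ is nuclear.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:glue} with $G=\{u\}$ and $K=\{m\}$. Changing parities permutes $\PP$ and $\QQ$. So we may assume that $u\in H\cup\{\varphi\}$, $u\ne\iota$, and $m\in N\cup\{\lambda,\rho\}$.

Cases (a) and (d). Suppose that $u\in H$, or that $m\in N$. The fibres of the set in question are preimages of ideals under a join-preserving map, so (P1) holds. Since $\varphi u=\varphi$ and $\varphi m=\lambda$, conditions (P2) and (P3) follow from the same conditions for $X$, or from (Q2) and (Q3) for $Y$. If $u=\varphi$ or $m=\lambda$, the set is contained in $\{\iota,\xi\}$, and every such set is in $\PP$. If $m=\rho$, the set has no flags, and each fibre is $\varnothing$ or $H$.

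Case (b). The set has no flags, because $u\varphi=\top$. If $u\in H$, its fibres are preimages of ideals as above. If $u=\varphi$, each fibre is $\varnothing$ or $H$.

Case (c). If $u=\varphi$, the set has no flags, and each fibre is $\varnothing$ or $N$. If $u\in H$, its fibres are ideals, it has no $\lambda$-flags, and it has the same $\rho$-flags as $Y$. The only condition left to check is (Q2) for its mirror image. This is inherited from $Y$, because $u(n\overline\alpha)=(un)\overline\alpha$.
\end{proof}

\begin{lemma}\label{lem:fibres}
A closed set other than $W$ is finitely generated if and only if each of its fibres is empty or principal. Consequently, $\Wf_2$ is closed under binary intersections.
\end{lemma}

\begin{proof}
Here the fibres of a subset of $\overline P\cup\{1\}$ are those of its mirror image, and the statement is trivial for subsets of $\{1\}$. Any other set satisfying the condition is generated by its flags and the greatest elements of its fibres.

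Conversely, let $G\subseteq Q$ be finite, with $\gen G\ne W$. If $G$ contains both kinds of flags, then $\gen G$ is $T$ or $\xi T$. Otherwise, by symmetry, assume that $G$ has no $\rho$-flags. Let $n_{\varepsilon\delta}$ be the join of $G_{\varepsilon\delta}$, when this fibre is non-empty. For each flag $\xi^\varepsilon\lambda\eta^\delta$ in $G$, add $\alpha n_{\varepsilon+1,\delta}$, if defined, to the fibre at $(\varepsilon,\delta)$. Then replace each fibre by the ideal it generates. By (Q3), no fibre used as a source in the first step is enlarged in that step. So the resulting set satisfies (Q2), belongs to $\QQ$, and equals $\gen G$. For $G\subseteq P\cup\{1\}$ meeting $P$, replace $1$ by $\iota$ and argue in the same way using (P2) and (P3).

Finally, in both $H$ and $N$, the intersection of two principal ideals is empty or principal.
\end{proof}

\begin{proposition}\label{prop:KL}
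The semiring $\Wf_2$ is a Kleene lattice in which $\gen\alpha^*=\gen\omega$, $\gen\iota^*=\gen\iota$, and the star commutes with the mirror.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fibres}, it suffices to verify the hypothesis of Lemma~\ref{lem:fin}(1). Let $X\in\Wf_2$. If $X\subseteq\{1\}$, put $X^*=\{1\}$. If $\top\in XX$, put $X^*=W$. Otherwise we may assume, by symmetry, that $X\subseteq P\cup\{1\}$, that $X$ meets $P$, and that $X$ has no flags. If $X\subseteq\{1,\iota,\xi\}$, put $X^*=X\cup\{1,\iota\}$. In these three cases, $X^*$ is the least closed submonoid containing $X$, so the hypothesis holds.

In the remaining case, $X$ contains some $\xi^\varepsilon h$ with $h\in H\setminus\{\iota\}$. Put
\[
X^*=\gen\omega\quad\text{if }X_1=\varnothing,\qquad
X^*=\gen{\omega,\ \xi(k\omega)}\quad\text{if }X_1=\dn k .
\]
This is a submonoid containing $X$. Let $Y\in\Wf_2$, let $M$ be $Y/Y$ or $Y\under Y$, and suppose that $X\subseteq M$. Being a closed submonoid that meets $P$, the set $M$ contains $\iota$. It also contains $(\xi^\varepsilon h)^2=hh$. Since $\alpha\le\iota\vee hh$, it contains $\alpha$.

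We show that $\omega\in M$, which gives $X^*\subseteq M$. We may assume that $Y$ is neither $\varnothing$ nor $W$. If $\alpha Y\subseteq Y$, then $Y\in\QQ$ or $Y=A^1$ for some $A\in\PP$. If $Y\alpha\subseteq Y$, then $Y$ has the latter form. From either side, $\omega$ acts on flags exactly as $\alpha$ does. The non-empty fibres of $Y$ are principal, so by \eqref{eq:ind} they are closed under multiplication by $\omega$. If $1\in Y$, then also $\iota\in Y$, and $\omega=\omega\iota\in Y$. Hence $\omega\in M$.
\end{proof}

\begin{theorem}\label{thm:KL}
The Kleene lattice $\Wf_2$ refutes \eqref{E2} and \eqref{R}.
\end{theorem}

\begin{proof}
For \eqref{E2}, put
\[
u=\gen\alpha,\quad x=\gen\xi,\quad f=\gen\varphi,\qquad
v=\gen{\overline\alpha},\quad y=\gen\eta,\quad g=\gen{\overline\varphi},\qquad t=\gen o .
\]
By (P2), we have $\alpha\in\gen{\xi,\varphi}$. So $a$ has the value $\gen\alpha$, and likewise $b$ has the value $\gen{\overline\alpha}$. It follows that
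\[
U=\gen{\omega o\overline\omega}=\gen\Omega,\qquad
B=\gen{\omega o,\ o\overline\omega,\ \lambda,\ \xi\rho}.
\]
The elements $\omega o$ and $o\overline\omega$ lie in the bottom layer of $N$, so $B\subseteq T$. Since $\xi T\eta=T$, we also have $xBy\subseteq T$. The factors $(xx)^*=\gen\iota$ and $(yy)^*=\gen{\overline\iota}$ fix $T$. Hence $V\subseteq T$. But $\Omega\notin T$, so $U\not\subseteq V$.

For \eqref{R}, keep these values of $a$ and $b$, and put $s=\gen{o\overline\omega}$ and $r=\gen{r_{0,0}}$. Then $s\subseteq r$. The downset $o\overline\omega=\dn(0,\infty)$ is fixed by $\overline\alpha$, so $sb=s$. Also $\alpha r_{0,0}\overline\alpha=r_{0,0}$, so $arb=r$. However, $a^*s=\gen\Omega\not\subseteq r$.
\end{proof}

\subsection{Conservativity, embeddings, and cyclic proofs}

\begin{theorem}\label{thm:main}
Let $\mathsf K,\mathsf L\in\{\KA,\KL,\AAlg,\AL\}$, with the language of $\mathsf K$ properly contained in that of $\mathsf L$.
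\begin{enumerate}
\item $\mathsf L$ is conservative over $\mathsf K$ if and only if $\mathsf K=\KA$.
\item $\mathsf L$ is not strongly conservative over $\mathsf K$.
\end{enumerate}
\end{theorem}

\begin{proof}
The positive part of (1) is well known. The languages over an alphabet form an action lattice, and every equation between regular expressions that is valid for languages holds in $\KA$ \cite{Koz1994a}. If $\mathsf K\ne\KA$, then $\mathsf L=\AL$, and conservativity fails by Proposition~\ref{prop:valid} and Theorems~\ref{thm:AA} and~\ref{thm:KL}.

For (2), it remains to consider $\mathsf K=\KA$. By Lemma~\ref{lem:quasi}, $\mathsf L$ satisfies \eqref{M} or \eqref{R}. These fail in the Kleene algebra reducts of $\Wf_1$ and $\Wf_2$, respectively.
\end{proof}

Since quasiequations pass to subalgebras, the same witnesses give the following.

\begin{corollary}
The Kleene algebra reduct of $\Wf_1$ embeds into no Kleene lattice, and the Kleene algebra reduct of $\Wf_2$ embeds into no action algebra. In particular, neither algebra embeds into an action lattice.
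\end{corollary}

Proposition~\ref{prop:regular} together with Theorems~\ref{thm:AA} and~\ref{thm:KL} also gives a proof-theoretic separation.

\begin{corollary}\label{cor:cyclic}
For $\mathsf K\in\{\AAlg,\KL\}$, the sequents valid in $\mathsf K$ form a proper subset of the sequents having a regular $\mathsf K$-proof.
\end{corollary}

Brotherston and Simpson \cite{BS2011} conjectured that cyclic proofs and induction are equivalent for first-order inductive definitions, and Berardi and Tatsuta \cite{BT2019} refuted this. Corollary~\ref{cor:cyclic} shows that the corresponding equivalence fails for Pratt's propositional action logic, although it holds once meets are added.

\section{Conclusion}

We have shown that adding meets to action algebras, or residuals to Kleene lattices, makes new equations provable in the original language. Both failures come from the principle \eqref{D}. Its statement and its cyclic proof use only the operations of Kleene algebra, whereas the invariant that turns the cycle into an induction is a meet of two residuals.

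Our results rule out the standard axiomatizations of the two fragments, but do not supply replacements. We do not know whether the meet-free equations of action lattices are finitely based, or whether each of them has a regular $\AAlg$-proof. Nor have we considered the fragments without joins. The finitely generated elements of a dual algebra are always closed under joins, so those fragments would require a different choice of subalgebra.

\end{document}
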